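\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title{Classification of lattice convex polytopes with few orbits of face-flags.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC-class}: 52B15; 52B20; 11H06; 51M20}

\begin{document}

\begin{abstract}
For every $n\ge2$ we list the lattice convex polytopes in $\R^n$ whose lattice-symmetries have at most $n$ orbits on face-flags. For $n\ge6$ we also list those with $n+1$ orbits. The case of one orbit is Karpenkov's classification of lattice-regular polytopes.
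\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Let $P$ be an $n$-dimensional convex polytope. A {\it face-flag}, or simply a {\it flag}, of $P$ is a chain of faces $F_0\subset F_1\subset\dots\subset F_{n-1}$ with $\dim F_j=j$. Suppose that the vertices of $P$ belong to a fixed full-rank lattice. A {\it lattice-symmetry} of $P$ is an affine map preserving both the lattice and $P$. We write $k_L(P)$ for the number of orbits of flags under lattice-symmetries. The polytope is {\it lattice-regular} if $k_L(P)=1$.

In this paper we classify the lattice polytopes with $k_L(P)\le n$ for all $n\ge2$, and with $k_L(P)=n+1$ for $n\ge6$ (Theorem~\ref{main}). There is a wide gap after the value $1$. For $n\ge9$, a lattice polytope with fewer than $n-2$ orbits is lattice-regular, apart from the multiples of two polytopes in each even dimension. The number $n-2$ is the best possible.

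The main step is a Euclidean result (Theorem~\ref{euclid}). A convex $n$-polytope whose isometries have at most $n$ orbits on flags is the convex hull of an orbit of a reflection group, or is polar to such a hull, or is a tetragonal disphenoid in $\R^3$. Pyramids show that $n$ cannot be replaced here by $n+1$.

\vspace{2mm}

Lattice-regular polytopes were classified by Karpenkov~\cite{Kar}. As the next step he asked for a description of lattice-regular pyramids~\cite[Problem~3]{Kar}; we give it in every dimension in Proposition~\ref{pyramids}. Montagard and Ressayre~\cite{MR} reproved his classification by means of root systems. From them we take the use of reflections in the edges, and of lattices between the root and weight lattices.

In Euclidean geometry the closest work is that of Matteo. He classified convex polytopes with two flag orbits in~\cite{Mat1}. His thesis~\cite{Mat2}, which we cite without having seen its full text, treats three orbits and gives dimension restrictions for larger fixed numbers of orbits. We claim no novelty for Euclidean polytopes with at most three orbits. For abstract polytopes with several flag orbits see~\cite{CP} and~\cite{HS}. Our main tool is the symmetry type graph~\cite{CRHT}. Counting one orbit for each intransitive rank is the idea behind the fracture graphs of~\cite{FLM}.

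The following question is not settled here.

\begin{problem}
Extend the classification to $n+1$ orbits for $n\le5$, where further examples such as antiprisms appear, and to more than $n+1$ orbits.
\end{problem}

Section~\ref{classical} recalls the classical facts that we use, and Section~\ref{formulation} states the results. Section~\ref{flags} contains general lemmas on orbits of flags. Sections~\ref{nonwythoff} and~\ref{wythoff} give the Euclidean classification. Section~\ref{lattices} describes the invariant lattices and the lattice-regular pyramids. The proof of the main theorem is completed in Section~\ref{final}.

\section{Euclidean polytopes and reflection groups.}\label{classical}

We denote by $\Sym P$ the isometry group of a Euclidean polytope $P$, and by $k(P)$ the number of its orbits on flags. The action on flags is free. So a subgroup of index $m$ has $m\,k(P)$ orbits.

We use the classification of finite reflection groups and root systems~\cite{Bou}. Let $W$ be a finite reflection group in $\R^n$ with no nonzero fixed vectors. Let $\omega_1,\dots,\omega_n$ be the unit vectors on the edges of a chamber, indexed by the nodes of the Coxeter graph. Take $v=\sum c_i\omega_i$ with $c_i\ge0$, and call the node $i$ {\it marked} if $c_i>0$. If every component of the graph has a marked node, then $\conv(Wv)$ is $n$-dimensional. It is called a {\it Wythoff polytope}. The standard description of its faces gives the following count.

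\vspace{2mm}
{\bf Theorem A (see \cite{Cox}, \cite{Max}).} {\it The number $\nu$ of $W$-orbits of flags of $\conv(Wv)$ equals the number of orderings of the nodes in which every unmarked node is preceded by at least one of its neighbours.}
\vspace{2mm}

We also need a fact on permutation groups.

\vspace{2mm}
{\bf Theorem B (see \cite[Theorem 5.2B]{DM}).} {\it Let $m\ge5$. A subgroup of index at most $m+1$ in $S_m$ either contains $\Alt_m$, or is the stabilizer of a point, or is one of the transitive subgroups $AGL_1(5)\subset S_5$ and $PGL_2(5)\subset S_6$ of index $6$.}

\section{Definitions and formulation of the main result.}\label{formulation}

Throughout the paper $n\ge2$. We put
$$
\kappa(n)=n\quad\hbox{for } n\le5,\qquad \kappa(n)=n+1\quad\hbox{for } n\ge6 .
$$

\subsection{Some definitions of lattice geometry.}
Two lattice polytopes are {\it lattice-congruent} if an affine isomorphism of their lattices takes one to the other. A lattice polytope is {\it elementary} if it is not lattice-congruent to $tP'$ with $P'$ a lattice polytope and $t>1$ an integer. Passing to a multiple does not change $k_L$, so it is enough to list elementary polytopes.

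Call a polytope $Q$ {\it rational} for a lattice $\Lambda$ if all differences of vertices of $cQ$ lie in $\Lambda$ for some $c>0$. Take the least such $c$ and translate $cQ$ so that its vertices lie in $\Lambda$. We denote the resulting elementary polytope by $Q^\Lambda$. A linear map preserving $Q$ and $\Lambda$ induces a lattice-symmetry of $Q^\Lambda$.

\subsection{Notation for particular polytopes.}
Let $R$ be a regular $n$-polytope and $W=\Sym R$. Number the nodes along the Coxeter graph so that $\omega_1$ points to a vertex of $R$. The {\it rectification} of $R$ is $\conv(W\omega_2)$. Its {\it truncations} are the polytopes $\conv W(\omega_1+\lambda\omega_2)$ with $\lambda>0$.

Let $B\subset\R^{n-1}$ be a regular polytope centred at the origin, and let $e$ be the last basis vector. The {\it prisms} and {\it pyramids} over $B$ are $B\times[-\lambda,\lambda]$ and $\conv(B\cup\{\lambda e\})$, with $\lambda>0$.

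Call $\varepsilon\in\{\pm1\}^n$ {\it even} if it has an even number of negative entries. The {\it demicube} is the convex hull of the even vectors. The {\it half-truncated cubes} are
$$
\{x\in[-1,1]^n:\ \langle\varepsilon,x\rangle\le n-\lambda \hbox{ for all even }\varepsilon\},\qquad 0<\lambda<2 .
$$
A {\it disphenoid} is the convex hull of $(\pm1,0,\lambda)$ and $(0,\pm1,-\lambda)$, with $\lambda>0$. The symbol $a_{bc}$ stands for the Wythoff polytope whose graph has three arms of lengths $a,b,c$, with only the end of the first arm marked. By $\widehat W$ we denote $W$ extended by the nontrivial symmetry of its graph.

\vspace{2mm}
{\bf List of pairs $(H,Q)$.} The last column is the number of $H$-orbits of flags of $Q$.

\begin{center}\small
\begin{tabular}{r|l|l|c|c}
&$Q$&$H$&$n$&orbits\\ \hline
1&regular polytope $R$&$\Sym R$&any&$1$\\
2&demicube&$W(D_n)$&$\ge5$&$n-2$\\
3&rectification of $R$&$\Sym R$&$\ge3$&$n-1$\\
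4&truncation of $R$&$\Sym R$&any&$n$\\
5&prism over $B$&$\Sym B\times\Z_2$&any&$n$\\
6&pyramid over $B$&$\Sym B$&$\ge6$&$n+1$\\
7&half-truncated cube&$W(D_n)$&$\ge6$&$n+1$\\ \hline
8&disphenoid&dihedral of order $8$&3&3\\
9&$B\times B$, $B$ a regular polygon&$\Sym B\wr\Z_2$&4&3\\
10&$\conv W(\omega_2{+}\omega_3)$; $\conv W(\omega_1{+}\omega_4)$&$\widehat W(A_4)$ or $\widehat W(F_4)$&4&3; 4\\
11&$\conv(W\omega_3)$&$\widehat W(A_5)$&5&3\\
12&$2_{21}$; $1_{22}$&$W(E_6)$; $\widehat W(E_6)$&6&3; 3\\
13&$3_{21}$; $2_{31}$&$W(E_7)$&7&3; 4\\
14&$4_{21}$; $2_{41}$&$W(E_8)$&8&3; 5\\ \hline
15&cube&$W(D_n)$&even, $\ge4$&2\\
16&regular $m$-gon, $m=3,4,6$&rotations $\Z_m$&2&2
\end{tabular}
\end{center}

The pair {\it polar} to $(H,Q)$ is $(H,Q^\circ)$, where $Q^\circ$ is the polar polytope with respect to an interior $H$-fixed point. It has the same number of orbits.

\subsection{Notation for particular lattices.}\label{listlat}
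We write $A_m,D_m,E_m$ for the root lattices and use a star for their duals. Thus $D_m^*=\Z^m+\Z(\frac12,\dots,\frac12)$. For even $m$ put $D_m^\pm=D_m+\Z(\pm\frac12,\frac12,\dots,\frac12)$. To each group $H$ of the List we attach the following lattices.

\begin{itemize}
\item {\bf Type $A_m$, $m\ge2$, also for $\widehat W$:} the lattices between $A_m$ and $A_m^*$, one for each divisor of $m+1$.
\item {\bf Type $B_m$:} $\Z^m$; also $D_m$ if $m\ge2$; also $D_m^*$ if $m\ge3$.
\item {\bf Type $D_m$:} $\Z^m$, $D_m$, $D_m^*$; also $D_m^+$ and $D_m^-$ if $m$ is even.
\item {\bf Type $E_m$, also for $\widehat W$:} $E_m$ and $E_m^*$.
\item {\bf Type $G_2$:} $A_2$ and $A_2^*$. {\bf Type $F_4$:} $D_4$ and $D_4^*$.
\item {\bf Other irreducible reflection groups and $\widehat W(F_4)$:} none.
\end{itemize}

Let $B$ be a regular $m$-polytope and $\Lambda'$ a lattice attached to $\Sym B$. Denote by $C(\Lambda')$ the group of fixed points of $\Sym B$ in $\R^m/\Lambda'$. In type $A_m$ it is $A_m^*/\Lambda'$. In type $B_m$ it is $D_m^*/\Z^m$, $\Z^m/D_m$, and $0$ for the three lattices respectively. In types $G_2$ and $F_4$ it is $0$. Below, $\gamma$ runs over $C(\Lambda')$.

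\begin{itemize}
\item {\bf Row 6:} $\Lambda'+\Z(\gamma+e)$.
\item {\bf Row 5:} the same lattices with $2\gamma=0$.
\item {\bf Row 8:} the lattices of row 5 for the square $B=[-1,1]^2$.
\item {\bf Row 9:} $(\Lambda'\oplus\Lambda')+\Z(\gamma,\pm\gamma)$.
\item {\bf Row 16:} $\Z[\zeta]\subset\mathbb C$, where $\zeta=e^{2\pi i/m}$. The vertices of $Q$ are $z\zeta^j$, with a parameter $z\ne0$.
\end{itemize}

\subsection{Theorems on enumeration of polytopes with few orbits of flags.}

\begin{theorem}\label{main}
An elementary lattice convex polytope $P\subset\R^n$ satisfies $k_L(P)\le\kappa(n)$ if and only if it is lattice-congruent to some $Q^\Lambda$, where
\begin{itemize}
\item $(H,Q)$ is a pair of the List or is polar to one;
\item $\Lambda$ is a lattice attached to $H$, and $Q$ is rational for $\Lambda$.
\end{itemize}
These data can be chosen so that $H$ is the whole group of lattice-symmetries. Then $k_L(P)$ is the number in the last column.
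\end{theorem}

\begin{theorem}\label{euclid}
A Euclidean convex $n$-polytope $P$ satisfies $k(P)\le\kappa(n)$ if and only if, up to similarity, the pair $(\Sym P,P)$ occurs in rows 1--14 or is polar to such a pair.
\end{theorem}

\begin{corollary}\label{gap}
Let $n\ge9$. Every non-regular Euclidean convex $n$-polytope has at least $n-2$ orbits of flags. An elementary lattice $n$-polytope with fewer than $n-2$ orbits is lattice-regular, unless $n$ is even and it is $Q^{D_n^+}$, where $Q$ is the standard cube or generalized octahedron. These two polytopes have two orbits. In both statements the demicube attains the value $n-2$.
\end{corollary}

\begin{remark}
Row 1 gives Karpenkov's list. Rationality is a condition only on the parameters $\lambda$ and $z$. The rows overlap in special cases: for instance, a prism over a cube may be lattice-regular. Suppose that $H$ is the whole group of lattice-symmetries and is irreducible. Then the invariant metric is unique up to scale. So two such polytopes are lattice-congruent exactly when a similarity identifies their polytopes $Q$ and makes their lattices proportional.
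\end{remark}

\section{Orbits of flags.}\label{flags}

In Sections~\ref{flags}--\ref{wythoff}, $P$ is a Euclidean $n$-polytope with the barycentre of its vertices at the origin. We put $G=\Sym P$, let $X$ be the set of $G$-orbits of flags, and put $k=|X|$.

For $0\le j\le n-1$, let $r_j\Phi$ be the flag that differs from $\Phi$ exactly in its $j$-face. The involutions $r_j$ commute with $G$, and $r_ir_j=r_jr_i$ for $|i-j|\ge2$. They induce permutations of $X$, which generate a transitive group $\Gamma$. Let $M_j\subset X$ be the set of points moved by $r_j$. It is invariant under $r_i$ for $i\ne j\pm1$. We call $r_j$ {\it trivial} if $M_j$ is empty.

Let $T$ be the set of ranks $j$ such that $G$ is transitive on $j$-faces, and let $J$ be its complement in $\{0,\dots,n-1\}$. Thus $j\in T$ if and only if $\langle r_i:i\ne j\rangle$ is transitive on $X$.

Suppose $r_j$ fixes the orbit of $\Phi$. The symmetry taking $\Phi$ to $r_j\Phi$ fixes the barycentres of the other $n-1$ faces of $\Phi$. So it is a reflection, which we denote by $s_j(\Phi)$.

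\begin{lemma}\label{ends}
If $r_0$ is trivial, then $P$ is a Wythoff polytope. If $r_{n-1}$ is trivial, then $P^\circ$ is a Wythoff polytope and $\Sym P^\circ=G$.
\end{lemma}

\begin{proof}
In the first case a reflection of $G$ exchanges the ends of any given edge. So the group generated by reflections is transitive on vertices, and hence has no nonzero fixed vectors. Polarity reverses the numbering of the $r_j$, so in the second case the same holds for $P^\circ$. Its barycentre is then the origin, whence $\Sym P^\circ=G$.
\end{proof}

\subsection{Coordinates of a flag.}
Let $K\subset\R^{n+1}$ be the cone over $P\times\{1\}$, and put $o=(0,1)$. Then $G$ is the group of orthogonal maps preserving $K$ and $o$, and $\langle o,x\rangle>0$ for all nonzero $x\in K$. In this section we replace the faces by the cones over them, with $F_{-1}=0$ and $F_n=K$.

For a flag $\Phi$ and $-1\le j\le n-1$, let $f_j$ be the unit inner normal to $F_j$ in the span of $F_{j+1}$. These vectors form the orthonormal {\it frame} of $\Phi$. Put $t_j(\Phi)=\langle o,f_j\rangle$; up to sign, these are the edge lengths of Schl\"afli's orthoscheme. Each $t_j$ is a function on $X$, and it is unchanged by $r_i$ for $i\ne j,j+1$.

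\begin{lemma}\label{coordinates}
If all the functions $t_j$ are constant on the classes of a $\Gamma$-invariant partition of $X$, then every class is a single point.
\end{lemma}

\begin{proof}
Take two flags whose orbits lie in one class. Let $g$ be the orthogonal map taking the first frame to the second. Then $go=o$, and we must show that $gK=K$. Call a pair of flags $(\Phi,\Psi)$ {\it matched} if their orbits lie in one class and $g$ takes the frame of $\Phi$ to that of $\Psi$. We prove by induction on $m$ that $gF_m(\Phi)=F_m(\Psi)$ for every matched pair. For $m=0$ this is clear.

Assume the claim for some $m<n$, and let $(\Phi,\Psi)$ be matched. Then $(r_j\Phi,r_j\Psi)$ is matched for $j<m$, because $r_j$ changes only frame vectors determined within $F_m$.

The map $r_m$ replaces $(f_{m-1},f_m)$ by an oppositely oriented orthonormal basis of the same plane. If the projection of $o$ to this plane is nonzero, the new basis is determined by the new values of $t_{m-1}$ and $t_m$. The projection vanishes only if $t_m(\Phi)=t_m(r_m\Phi)=0$. Outside this case, $(r_m\Phi,r_m\Psi)$ is therefore matched.

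The facets of $C=F_{m+1}(\Phi)$ correspond to the vertices of a cross-section of the cone dual to $C$ in its span. Adjacent facets correspond to edges. The linear function $\langle o,\cdot\rangle$ is not identically zero on this cross-section, and its sign at a vertex is the sign of $t_m$. So its maximum or its minimum is nonzero. Every vertex is joined by a strictly monotone edge path to the face where this extremum is attained, and the graph of that face is connected. Hence any two vertices are joined by a path with no edge on which the function vanishes identically.

It follows that every facet of $C$ occurs in a matched pair $(w\Phi,w\Psi)$ with $w\in\langle r_0,\dots,r_m\rangle$. So $g$ maps each facet of $C$ to a facet of $F_{m+1}(\Psi)$, and $gC\subset F_{m+1}(\Psi)$. The reverse inclusion follows by symmetry.
\end{proof}

The next statement is due to McMullen~\cite[4C6]{McM}. It follows quickly from the lemma.

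\begin{corollary}\label{nonempty}
If $k>1$, then $J$ is not empty.
\end{corollary}

\begin{proof}
Suppose $J$ is empty. The sum $t_{-1}^2+\dots+t_{j-1}^2$ is the squared length of the projection of $o$ to the span of $F_j$, so it is constant. Hence every $t_j^2$ is constant. We have $t_{-1}>0$. If $t_j(\Phi)\le0$ with $j\ge0$, then the point of $F_{j+1}$ nearest to $o$ is a nonzero point of its relative boundary. It lies in some, but not all, facets of $F_{j+1}$. So two $j$-faces have different distances from $o$, which is impossible. Thus all $t_j$ are constant, and $k=1$ by Lemma~\ref{coordinates}.
\end{proof}

\subsection{The nontrivial involutions form an interval.}

\begin{lemma}\label{interval}
If $r_0$ and $r_{n-1}$ are nontrivial, then so are all the $r_j$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the angle of the plane cone obtained by projecting $F_{j+1}$ orthogonally along the span of $F_{j-1}$. This is a function on $X$, unchanged by $r_i$ for $i\ne j\pm1$. Projecting $F_{j+1}$ along the span of $F_{j-2}$ gives a cone over a convex spherical polygon $\Pi_j$. Its flags correspond to $\langle r_{j-1},r_j\rangle\Phi$. The values of $\ell_{j-1}$ and $\ell_j$ on them are its sides and its angles. Recall that a convex spherical $p$-gon has perimeter less than $2\pi$ and angle sum greater than $(p-2)\pi$.

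Suppose that $r_c,\dots,r_d$ are trivial, while $r_{c-1}$ and $r_{d+1}$ are not. The commuting groups $\langle r_i:i<c\rangle$ and $\langle r_i:i>d\rangle$ together act transitively. The first preserves $M_{d+1}$ and the second preserves $M_{c-1}$. Hence $Y=M_{c-1}\cap M_{d+1}$ is not empty. It is invariant under $r_{c-1}$ and $r_{d+1}$.

Let $y\in Y$. The product $r_{c-1}r_c$ exchanges the distinct points $y$ and $r_{c-1}y$. So $\Pi_c$ has an even number of vertices, and its angles alternate between two values. Likewise $\Pi_{d+1}$ has an even number of sides, with alternating lengths. Both numbers are at least $4$, so
\begin{equation}\label{angles}
\ell_c(y)+\ell_c(r_{c-1}y)>\pi,\qquad \ell_d(y)+\ell_d(r_{d+1}y)<\pi .
\end{equation}
If $c=d$, summing over $Y$ gives a contradiction.

If $c<d$, choose $y\in Y$ with $\ell_c(y)>\pi/2$. Then also $\ell_c(r_{d+1}y)>\pi/2$. For $c<j\le d$ the polygons $\Pi_j$ are regular. A regular spherical polygon with side $a>\pi/2$ is a triangle. Its angle $\alpha$ also exceeds $\pi/2$, since $\cos\alpha=\cos a/(1+\cos a)$. By induction on $j$, we get $\ell_d>\pi/2$ at both $y$ and $r_{d+1}y$. This contradicts~\eqref{angles}.
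\end{proof}

\section{Polytopes beyond Wythoff's construction.}\label{nonwythoff}

\begin{proposition}\label{nonW}
Suppose that $r_0$ and $r_{n-1}$ are nontrivial and $k\le\kappa(n)$. Then $(G,P)$ or its polar occurs in row 6, 7, or 8.
\end{proposition}

We keep these hypotheses for the whole section.

\subsection{Transitive ranks.}

\begin{lemma}\label{inner}
The set $J$ contains $1,\dots,n-2$.
\end{lemma}

\begin{proof}
Let $a_j$ and $b_j$ be the numbers of orbits on $X$ of $\langle r_i:i>j\rangle$ and $\langle r_i:i<j\rangle$. Then $a_{-1}=b_n=1$ and $a_{n-1}=b_0=k$. For ranks $0\le j\le n-1$ put
$$
\mathcal A=\{j:a_j>a_{j-1}\},\qquad \mathcal B=\{j:b_j>b_{j+1}\}.
$$
Then $n-1\in\mathcal A$ and $0\in\mathcal B$. If $j\in J$, then $r_j$ joins two orbits of $\langle r_i:i\ne j\rangle$. Hence $J\subset\mathcal A\cap\mathcal B$.

{\it Every rank belongs to $\mathcal A\cup\mathcal B$.} If $j\notin\mathcal A$, the orbits of $\langle r_i:i>j\rangle$ are preserved by $r_j$ and permuted by the $r_i$ with $i<j$. So they form a $\Gamma$-invariant partition. The functions $t_i$ with $i<j$ are constant on its classes. If $j\notin\mathcal B$, we get in the same way an invariant partition whose classes are preserved by $r_j$ and on which the $t_i$ with $i\ge j$ are constant. If both hold, the common refinement consists of points by Lemma~\ref{coordinates}. Then $r_j$ is trivial, contrary to Lemma~\ref{interval}.

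Put $s=|J|$ and $u=|\mathcal A\cap T|$. Corollary~\ref{nonempty} gives $s\ge1$. Reversing the numbering if necessary, we may assume $u\ge|\mathcal B\cap T|$. Then
\begin{equation}\label{upper}
n\le s+2u .
\end{equation}

Let $j\in T$. The group $\langle r_i:i<j\rangle$ commutes with $\langle r_i:i>j\rangle$ and permutes its orbits transitively. So $\langle r_i:i>j\rangle$ acts on all these orbits in the same way. Therefore $a_j$ divides $a_i$ for all $i\ge j$.

Cut the sequence $0,\dots,n-1$ into pieces after each element of $T$. By the divisibility just proved, the number $a_i$ grows by a factor of at least $l+1$ across a piece containing $l$ elements of $\mathcal A$. Let $p$ be the number of pieces that meet $\mathcal A$. Then $u\le p\le s+u$, and the corresponding positive numbers $l$ have sum $s+u$. Hence
\begin{equation}\label{lower}
k\ge\prod(l+1)\ge2^{p-1}(s+u-p+2).
\end{equation}
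The right-hand side increases with $p$ in this range.

Now suppose that $T$ contains a rank $j$ with $0<j<n-1$. Then $u\ge1$.

If $u\ge2$, then \eqref{upper} and \eqref{lower} give
$$
k\ge2^{u-1}(s+2)\ge2s+2u\ge n+s\ge n+1 .
$$
Equality throughout requires $s=1$, $u=2$, and $n=5$. So $k>\kappa(n)$.

If $u=1$, the set $\{0,\dots,j\}$ meets $\mathcal A$, since otherwise it would give two elements of $\mathcal B\cap T$. As $n-1\in\mathcal A$, we have $p\ge2$. So $k\ge2(s+1)\ge2n-2>\kappa(n)$, because $n\ge3$. Both cases contradict our hypothesis.
\end{proof}

\subsection{The action on the orbits.}

\begin{lemma}\label{path}
Either $n=3$ and $(G,P)$ is in row 8, or $n\ge6$ and $X=\{x_0,\dots,x_n\}$, where $r_j$ exchanges $x_j$ and $x_{j+1}$. In the latter case the $r_j$ move no other points, except that $r_2$ may exchange $x_0$ and $x_1$, and $r_{n-3}$ may exchange $x_{n-1}$ and $x_n$.
\end{lemma}

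\begin{proof}
If $n=2$, then $k=2$ and each $r_j$ is transitive, contrary to Corollary~\ref{nonempty}.

Let $n=3$. The commuting nontrivial involutions $r_0$ and $r_2$ act on at most three points, so they are the same transposition. Since $1\in J$, we have $k=3$, and $r_1$ is another transposition. Both $r_0r_1$ and $r_1r_2$ are $3$-cycles. So all facets are $p$-gons and all vertices have degree $q$, with $p$ and $q$ divisible by $3$. Euler's formula gives $p=q=3$. Thus $P$ is a tetrahedron with $|G|=24/3=8$, that is, a disphenoid.

Let $n\ge4$. If $r_0=r_{n-1}$ on $X$, this involution is central in $\Gamma$ and preserves all $t_j$. It is then trivial by Lemma~\ref{coordinates}. Hence $r_0\ne r_{n-1}$, and $\langle r_0,r_{n-1}\rangle$ has at most $k-2$ orbits. By Lemma~\ref{inner}, adjoining each of $r_1,\dots,r_{n-2}$ in turn lowers the number of orbits. So $k-2\ge n-1$. It follows that $n\ge6$, $k=n+1$, and $\langle r_0,r_{n-1}\rangle$ has exactly two nontrivial orbits, both of size $2$.

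We claim that $r_0$ and $r_{n-1}$ are disjoint transpositions. Otherwise, up to reversing the numbering, $r_0=(x\,x')$ and $r_{n-1}=(x\,x')(y\,y')$. The set $\{x,x'\}$ is invariant under every $r_j$ with $j\ne1$, and so not under $r_1$. Since $r_1$ commutes with $r_{n-1}$, it exchanges $\{x,x'\}$ and $\{y,y'\}$. Every other $r_j$ commutes with $r_1$ or with $r_{n-1}$, and therefore preserves $\{y,y'\}$. Then $k=4$, a contradiction.

View $X$ as a graph with an edge labelled $j$ for each pair exchanged by $r_j$. A shortest path from $M_0$ to $M_{n-1}$ has at most $n-2$ edges, because only $n-3$ points lie outside these sets.

Consider any path from $M_0$ to $M_{n-1}$ with at most $n-2$ edges. Its word cannot be rearranged, by commutations, into a part without $r_1$ followed by a part without $r_{n-2}$. Indeed, the intermediate point would lie in $M_0\cap M_{n-1}$. Such a rearrangement exists if one of the labels $1,\dots,n-2$ is missing. It also exists if each occurs once and some $j+1$ precedes $j$. So the labels are $1,2,\dots,n-2$, in this order.

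This gives the points $x_0,\dots,x_n$. It also excludes further edges, except those parallel to $x_0x_1$ or $x_{n-1}x_n$. (An edge leaving $M_0$ must have label $1$, and similarly for $M_{n-1}$.) Finally, if $r_jx_1=x_0$ with $j\ge3$, then $r_jx_2=r_1r_jx_1=r_1x_0=x_0$, which is absurd. The other end is symmetric.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{nonW}.}
Let $n\ge6$. Choose a flag $\Phi_0$ in the orbit $x_0$, and put $\Phi_{j+1}=r_j\Phi_j$. Let $W$ be the group generated by the reflections in $G$. Its Coxeter graph is a forest with at most $n$ nodes.

The barycentres of the faces of a flag span a simplicial cone, and these cones tile $\R^n$. Since $G$ acts freely on flags, each cone lies in a chamber of $W$. If $r_j$ moves the orbit of $\Phi$, then $\Phi$ and $r_j\Phi$ lie in the same chamber. Otherwise $s_j(\Phi)$ is a simple reflection for the chamber of $\Phi$. In particular, all the $\Phi_i$ lie in one chamber.

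We use two rules. First, $s_j(r_i\Phi)=s_j(\Phi)$ for $|i-j|\ge2$. Second, $s_{j-1}(\Phi)$ and $s_j(\Phi)$, when both are defined, are joined in the Coxeter graph. This is because $r_{j-1}r_j\Phi\ne r_jr_{j-1}\Phi$.

\vspace{2mm}
{\it Case 1: $r_2$ exchanges $x_0$ and $x_1$.} Take $h\in G$ with $h\Phi_0=r_2r_0\Phi_0$. It preserves the chamber and the common $4$-face $F$ of $\Phi_0,\dots,\Phi_4$. Let $\Sigma$ be the subgraph of simple reflections whose roots are parallel to $F$. It is $h$-invariant and has at most four nodes. It contains the path $s_0(\Phi_4),s_1(\Phi_4),s_2(\Phi_4)$. Hence it has a component with at least three nodes, and $h$ fixes the remaining node, if there is one.

The graph $\Sigma$ also contains $\sigma=s_3(\Phi_0)$ and $h\sigma h^{-1}=s_3(r_2\Phi_0)$. These are distinct, since otherwise $r_3r_2\Phi_0=r_2r_3\Phi_0$. So both lie in the large component. The reflection $s_4(\Phi_0)=s_4(h\Phi_0)$ moves $F$, so it is not in $\Sigma$, but it is joined to both of them. This gives a cycle, which is impossible.

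The same argument for $P^\circ$, with the group $G$, excludes the additional edge at the other end.

\vspace{2mm}
{\it Case 2: every $r_j$ is a transposition.} Now the chamber consists of $\Phi_0,\dots,\Phi_n$, so $G=W$. Its simple reflections are
$$
\sigma_j=s_j(\Phi_0),\qquad \tau_j=s_{j-1}(\Phi_n),\qquad 1\le j\le n-1 .
$$
The $\sigma_j$ form a path in the Coxeter graph, and so do the $\tau_j$.

Write $\Phi_0=(F_j)$ and $\Phi_n=(F_j')$. Then $F_{i-1}$ and $F'_{i-1}$ are distinct facets of $F_i$. The reflection $\sigma_i$ preserves $F_{i-1}$ and moves $F_i$, so it moves $F'_{i-1}$. Hence $\sigma_i\ne\tau_j$ for $i\ne j$. There are at most $n$ nodes, so $\sigma_j\ne\tau_j$ for at most one $j$.

Suppose there is no such $j$. Then $G$ fixes $F_0$ and acts transitively on the flags of $F'_{n-1}$. Every other vertex lies in the orbit of $F'_0$, and so in $F'_{n-1}$. This is row 6.

Otherwise $j=1$ or $j=n-1$, since there are no cycles. Up to polarity, let $j=1$. Then $G=W(D_n)$, and $\sigma_1,\tau_1$ are the ends of the two short arms. Every facet is equivalent to exactly one of $F_{n-1}$ and $F'_{n-1}$. The normal to $F_{n-1}$ is fixed by all simple reflections but $\sigma_{n-1}$, so it lies on a coordinate axis. The normal to $F'_{n-1}$ is fixed by all but $\sigma_1$, so it is proportional to a vector of $\{\pm1\}^n$. Up to similarity, $P$ is thus given by $|x_i|\le1$ and $\langle\varepsilon,x\rangle\le n-\lambda$ for even $\varepsilon$, with $\lambda>0$.

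The vertex $F_0$ lies in $F_{n-1}$ and is fixed by all simple reflections but $\tau_1$. So it is a vertex of the cube. All flags through it belong to $x_0$, so it lies on no facet of the second kind. Hence $n-2<n-\lambda$, and we are in row 7. \qed

\section{Wythoff polytopes.}\label{wythoff}

\begin{proposition}\label{W}
If $P$ is a Wythoff polytope and $k\le\kappa(n)$, then $(G,P)$ occurs in one of the rows 1--5 and 9--14.
\end{proposition}

\begin{proof}
Let $W$ be generated by all reflections in $G$, and write $P=\conv(Wv)$. Then $G=W\rtimes\Omega$, where $\Omega$ is the group of symmetries of the Coxeter graph that fix $v$. So $k=\nu/|\Omega|$, with $\nu$ as in Theorem~A. A symmetry of the graph that moves exactly two nodes is a reflection, and therefore cannot lie in $\Omega$.

\vspace{2mm}
{\it Disconnected graphs.} Here $P$ is a product of Wythoff polytopes $P_i$, one for each component. No two of the factors are congruent segments. We have $k=N\prod k(P_i)$, where $N$ counts the partitions of $\{1,\dots,n\}$ into blocks of sizes $\dim P_i$, each labelled by the congruence class of its factor. So $N$ is the index of the stabilizer of such a partition in $S_n$. This stabilizer is a proper subgroup, and it is trivial or contains a transposition.

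By Theorem~B for $n\ge5$, and by inspection for $n\le4$, only two cases remain. Either there are two factors, one of them a segment, and $N=n$; or there are two congruent polygons, and $N=3$. In both cases $2N>\kappa(n)$, so the factors are regular. These are rows 5 and 9.

\vspace{2mm}
Let the graph be connected. Then $\Omega$ is trivial, except that it may have order $2$ in types $A_n$ $(n\ge4)$, $F_4$, and $E_6$. Adding marks does not decrease $\nu$. Suppose that deleting an edge leaves parts with $c$ and $n-c$ nodes, both containing a mark. Shuffling their orderings gives
\begin{equation}\label{cut}
\nu\ge\binom nc\nu_1\nu_2,
\end{equation}
where $\nu_1,\nu_2$ are the numbers of orderings of the parts.

\vspace{2mm}
{\it Paths with one mark.} If the mark is at the node $i$, then $\nu=\binom{n-1}{i-1}$. The first two nodes from either end give rows 1 and 3. For other nodes $\nu\ge\binom{n-1}2>\kappa(n)$. Then $\Omega$ must be nontrivial, and the mark is the middle node of $A_n$. This gives $k=3$ for $n=5$ (row 11), and $k>\kappa(n)$ for $n\ge7$.

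\vspace{2mm}
{\it Paths with several marks.} The marks $\{1,2\}$, or $\{n-1,n\}$, give $\nu=n$ and row 4. Consider any other set of marks. For $n=3$ we have $k=\nu\ge4$. For $n\ge4$ we can apply \eqref{cut} with $2\le c\le n-2$, and get $\nu\ge\binom n2>\kappa(n)$.

So $|\Omega|=2$, the marks are symmetric, and $\nu\ge\binom n{\lfloor n/2\rfloor}$. This excludes $n\ge6$. It also excludes $n=5$: there $\nu>10$, since an ordering that ends with $3,4,5$ can be added to ten shuffles in which a marked node $4$ or $5$ precedes $3$. For $n=4$ the marks $\{2,3\}$, $\{1,4\}$, and $\{1,2,3,4\}$ give $\nu=6$, $8$, and $24$. The first two are row 10.

\vspace{2mm}
{\it Type $D_n$.} The ends of the short arms have different coefficients in $v$. So one of them is marked, and for $n=4$ at least two leaves are marked. A single mark gives $\nu=n-2$ and row 2. A second mark gives:
\begin{itemize}
\item $\nu\ge2n-2$ if it is at the other short arm, by direct count;
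\item $\nu\ge n(n-2)$ if it is at the branch node, by \eqref{cut};
\item $\nu\ge\binom n3$ if it is on the long arm and $n\ge5$, by \eqref{cut}.
\end{itemize}
All these numbers exceed $\kappa(n)$.

\vspace{2mm}
{\it Type $E_n$.} A mark that is not at a leaf gives $\nu\ge3(n-1)\ge15$. Two marked leaves give $\nu\ge\binom n2\ge15$ by \eqref{cut}. In both cases $k>\kappa(n)$. For $a_{bc}$ we have $\nu=\binom{b+c}b$, and $\Omega$ is nontrivial only for $1_{22}$. The polytopes $1_{32}$ and $1_{42}$ have $10$ and $15$ orbits. The others form rows 12--14.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Necessity follows from Lemma~\ref{ends} and Propositions~\ref{nonW} and~\ref{W}. For sufficiency we check the last column of the List. For Wythoff polytopes this was done above. A pyramid has $n+1$ times as many flags as its base. A half-truncated cube is simple and has $(n+1)2^{n-1}$ vertices, so it has $(n+1)|W(D_n)|$ flags. In rows 8, 15, and 16 the count is immediate.
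\end{proof}

\section{Invariant lattices and lattice-regular pyramids.}\label{lattices}

\begin{proposition}\label{inv}
Let $H$ be a group of the List. Up to linear maps commuting with $H$, the $H$-invariant lattices are exactly those attached to $H$ in Subsection~\ref{listlat}.
\end{proposition}

These linear maps change only the scale and the parameter of $Q$.

\begin{proof}
{\it Irreducible reflection groups and their extensions.} A non-crystallographic reflection group contains a rotation with non-integer trace. The case of rank one is trivial.

Leave aside $\widehat W(F_4)$. Each remaining group contains the Weyl group of a simply laced root system of full rank, and is transitive on its roots. For $B_m$, $G_2$, and $F_4$ take the systems $D_m$, $A_2$, and $D_4$. Let the roots have squared length $2$. If $\Lambda$ is invariant, then $\langle x,\alpha\rangle\alpha\in\Lambda$ for all $x\in\Lambda$ and all roots $\alpha$. So $\langle\Lambda,\alpha\rangle$ is a cyclic group independent of $\alpha$, and we scale $\Lambda$ to make it $\Z$. Then $\Lambda$ lies between the root lattice and its dual. All such lattices are invariant under the Weyl group, and those stable under the rest of $H$ are the listed ones.

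The additional symmetry in $\widehat W(F_4)$ exchanges $D_4$ and $\sqrt2D_4^*$, so this group preserves no lattice. The stated groups $C(\Lambda')$ are read off from the conditions $\gamma-s\gamma\in\Lambda'$, where $s$ runs over the reflections.

{\it Rows 5, 6, and 8.} Averaging over $\Sym B$ shows that $\Lambda'=\Lambda\cap\R^{n-1}$ has rank $n-1$. After rescaling the axis, $\Lambda=\Lambda'+\Z(\gamma+e)$. Invariance under $\Sym B$ means that $\gamma\in C(\Lambda')$. Invariance under the reflection $e\mapsto-e$ means that $2\gamma=0$ in this group. Every lattice is invariant under $-1$, and adjoining $-1$ to the group of row 8 gives the group of a square prism.

{\it Row 9.} Both planes meet $\Lambda$ in the same lattice $\Lambda'$. The quotient $\Lambda/(\Lambda'\oplus\Lambda')$ is a subgroup of $C(\Lambda')^2$ that meets both factors trivially. Since $|C(\Lambda')|\le3$, it is generated by some $(\gamma,\pm\gamma)$.

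{\it Row 16.} The ring $\Z[\zeta]$ is a principal ideal domain.
\end{proof}

In~\cite{Kar} a lattice pyramid is called {\it lattice-regular} if its base is lattice-regular and all lattice-symmetries of the base extend to the pyramid.

\begin{proposition}\label{pyramids}
Let $n\ge2$, and let $B\subset\R^{n-1}$ be a lattice-regular polytope, not necessarily elementary. Place its centre at the origin, and write its affine lattice as $v+\Lambda'$, where $v$ is a vertex. The lattice-regular pyramids with base $B$ are the polytopes
$$
\conv(B\cup\{he\})\quad\hbox{in the affine lattice}\quad v+\Lambda'+\Z(\gamma+e),
$$
where $h$ is a positive integer, $\gamma\in C(\Lambda')$, and $h\gamma+v\in\Lambda'$. Different pairs $(h,\gamma)$ give pyramids that are not lattice-congruent by a map preserving the base.
\end{proposition}

\begin{proof}
The extended symmetries fix the apex and the centre of $B$. Take the line through these points as the axis, with $e$ directed towards the apex. As for row 6, the lattice has the stated form. The apex $he$ is a lattice point exactly when $h$ is an integer and $h\gamma+v\in\Lambda'$. Conversely, such data define a lattice-regular pyramid.

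The number $h$ is the lattice distance from the apex to the base. A congruence preserving $B$ acts on it by an element of $\Sym B$, and therefore preserves $\gamma$.
\end{proof}

The following lemma shows that some subgroups have no new invariant lattices.

\begin{lemma}\label{force}
Let $\Lambda$ be a lattice in a Euclidean space.

{\it a)} Let $S_5$ act as a reflection group of type $A_4$. If $\Lambda$ is invariant under $\Alt_5$, then it is invariant under $S_5$.

{\it b)} Suppose $\Lambda$ is invariant under all sign changes of coordinates, and under a group of coordinate permutations that is transitive on $j$-element subsets for every $j$. Then it is invariant under $W(B_n)$.

{\it c)} If $n\ge4$ and $\Lambda$ is invariant under the rotation subgroup of $W(D_n)$, then it is invariant under $W(D_n)$.
\end{lemma}

\begin{proof}
a) The operator $(1-(123))(1-(345))$ preserves $\Lambda$. It equals
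$$
x\mapsto\langle x,e_3-e_5\rangle(e_3-e_1).
$$
The group $\Alt_5$ is transitive on roots. Multiplying by its elements on both sides, we obtain $x\mapsto\langle x,\alpha\rangle\alpha$ for every root $\alpha$.

b) Scale $\Lambda$ so that it meets the coordinate axes in $\Z e_i$. Then $\Z^n\subset\Lambda\subset\frac12\Z^n$. Whether a vector of $\frac12\Z^n$ lies in $\Lambda$ depends only on the number of its non-integer coordinates.

c) Let $h$ change the signs of $x_1$ and $x_2$, and let $c=(234)$. Then
$$
(1-h)(1-c)x=2(x_2-x_4)e_2 .
$$
The rotation subgroup is transitive on roots and on axes. So $2\langle x,\alpha\rangle e_i\in\Lambda$ for all $x\in\Lambda$, all roots $\alpha$, and all $i$. Scale $\Lambda$ so that $\langle\Lambda,\alpha\rangle=\Z$. Then $2\Z^n\subset\Lambda\subset D_n^*$.

Take $x\in\Lambda$ with $x_2-x_4=1$. The integer vector $(1-c)x$ has exactly two odd coordinates, so it is congruent to a root modulo $2\Z^n$. Hence $D_n\subset\Lambda\subset D_n^*$, and $\Lambda$ is $W(D_n)$-invariant.
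\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{final}

The group $H$ acts on $Q^\Lambda$ by lattice-symmetries. So every polytope named in the theorem has at most $\kappa(n)$ orbits.

Conversely, let $k_L(P)\le\kappa(n)$. Move the barycentre of $P$ to the origin, and let $\Lambda$ be the lattice of translations. Let $H$ be the group of lattice-symmetries of $P$, and choose an $H$-invariant Euclidean metric. Then $H$ is the stabilizer of $\Lambda$ in $G=\Sym P$. If $m=[G:H]$, then
$$
m\,k(P)=k_L(P)\le\kappa(n).
$$
By Proposition~\ref{inv}, it suffices to show that $(H,P)$ or its polar occurs in the List. For $m=1$ this is Theorem~\ref{euclid}. Assume from now on that $m\ge2$.

\subsection{Non-regular polytopes.}
Here $2k(P)\le\kappa(n)$. By Theorem~\ref{euclid} this is possible only in rows 12--14, and there $m\le3$. The group $\Alt_5$ has no proper subgroup of index less than $5$. So $H$ contains the rotation subgroup of each reflection subgroup of type $A_4$. By Lemma~\ref{force}a, it contains $W(E_n)$. Since $\widehat W(E_6)=\pm W(E_6)$ and $-1$ preserves $\Lambda$, we get $H=G$, a contradiction.

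\subsection{Regular polytopes of dimensions two and three, and icosahedral groups.}
If $n=2$, then $m=2$. A cyclic group $H$ gives row 16. A reflection group $H$ gives row 4 or 5, or a polar pair.

If $G$ has type $H_3$ or $H_4$, then $m\le4$, and $H$ contains a Sylow $5$-subgroup. It therefore contains a plane rotation of order $5$, whose trace is irrational. This is impossible.

Let $P$ be a tetrahedron, cube, or octahedron. If $m=3$, then $H$ is a Sylow $2$-subgroup, and we get row 8, row 5, or its polar. If $m=2$, then $H$ contains the rotation group of a tetrahedron. Together with $-1$, this group contains all sign changes and the cyclic permutations of coordinates. Lemma~\ref{force}b then gives $H=G$, a contradiction.

\subsection{Simplices of dimension at least four.}
By Theorem~B, either $H\supset\Alt_{n+1}$, or $n\ge6$ and $H$ is the stabilizer of a vertex. The first case is excluded by Lemma~\ref{force}a. The second is row 6.

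\subsection{Cubes and generalized octahedra of dimension at least five.}
Apply Theorem~B to the image of $H$ in $S_n$.

Suppose the image does not contain $\Alt_n$. Then it has index $n$. Since $2n>\kappa(n)$, the group $H$ contains all sign changes. A point stabilizer gives row 5 or its polar. The group $PGL_2(5)$ is $3$-transitive on six points, so it is excluded by Lemma~\ref{force}b.

Suppose the image contains $\Alt_n$. The sign changes lying in $H$ form a subgroup of index at most $n+1<2^{n-1}$ among all sign changes. So one of them differs from $\pm1$. Its commutator with a suitable $3$-cycle changes exactly two signs. Hence $H$ contains all even sign changes. The quotient of $H$ by these is a subgroup of $\Z_2\times S_n$ whose commutator subgroup is $\Alt_n$.

Thus $H$ contains the rotation subgroup of $W(D_n)$, and $H=W(D_n)$ by Lemma~\ref{force}c. For odd $n$ every $W(D_n)$-invariant lattice is $W(B_n)$-invariant. So $n$ is even, and we get row 15 or its polar.

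\subsection{Four-dimensional cubes, generalized octahedra, and 24-cells.}
Consider the action of $G$ on the $m\le4$ cosets of $H$.

Suppose first that its image is a $2$-group. Then $H$ contains all elements of order $3$, and hence the rotation subgroup of $W(D_4)$. By Lemma~\ref{force}c, it contains $W(D_4)$. In type $B_4$ this gives row 15 or its polar. In type $F_4$ the group $H$ also contains an element permuting the three nonzero classes of $D_4^*/D_4$ cyclically. So $\Lambda$ is proportional to $D_4$ or $D_4^*$, and $H=G$, a contradiction.

Suppose now that the image is not a $2$-group. Then some two simple reflections whose product has order $3$ have distinct images. Otherwise the image would be generated by two elements $a,b$ with $a^2=b^2=(ab)^4=1$. These distinct images are transpositions generating a subgroup $S_3$, and its centralizer in $S_m$ is trivial.

In type $B_4$, the images of $(23)$ and $(34)$ must be distinct, since equal images would force $(12)$ to have the same image too. The sign change of $x_1$ commutes with both, so it acts trivially. Hence $H$ contains all sign changes, and is the preimage of a subgroup of index $3$ or $4$ in $S_4$. This gives row 9 or row 5, or their polars.

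In type $F_4$, the two simple reflections at one end of the graph generate this $S_3$. The reflection at the other end commutes with them and acts trivially, and so does its conjugate neighbour. So $m=3$, and $H$ is generated by $W(D_4)$ and one more reflection. It is a group of type $B_4$. With respect to it, the 24-cell is the rectified generalized octahedron or its polar. This is row 3.

\subsection{Conclusion of the proof.}
In every possible case the pair $(H,P)$ or its polar occurs in the List, with $H$ the whole group of lattice-symmetries. Theorem~\ref{main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{gap}]
For $n\ge9$, only rows 1 and 15 have fewer than $n-2$ orbits. In row 15 the only lattices not invariant under $W(B_n)$ are $D_n^+$ and $D_n^-$, and a symmetry of the cube exchanges them. The demicube has facets of two combinatorial types, so it is not regular. It therefore has at least $n-2$ orbits, and it has at most $n-2$ by row 2.
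\end{proof}

\end{document}
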